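\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\Large
Basis properties of finite-rank perturbations of self-adjoint operators\\
and of diffusions with random jumps from the boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
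We study operators whose resolvent is compact and differs from that of a
self-adjoint operator by an operator of finite rank. Nothing is assumed about
the size of the perturbation or the spacing of the eigenvalues.
We prove that the eigenvectors can be arranged into a conditional (Schauder)
basis if, and only if, the pseudospectrum is trivial.
We also prove that minimal growth of the resolvent along the imaginary axis
suffices for the root vectors to form a Riesz basis with dyadic parentheses.
Both results come from a square-function estimate whose constant depends only
on the rank and on a resolvent bound.
As an application, we determine, in every dimension, for which jump
distributions the root functions of the Brownian motion with random jumps from
the boundary form a basis with parentheses.
\end{abstract}

\section{Introduction}

The motivation for this paper is the non-local eigenvalue problem
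\begin{equation}\label{problem}
\left\{
\begin{aligned}
  -\Delta\psi &= \lambda\psi && \mbox{in } \Omega\,,\\
  \psi &= \int_\Omega \psi\,d\mu && \mbox{on } \partial\Omega\,,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\Real^n$, $n\geq1$, is a bounded domain with $C^2$ boundary
and $\mu$ is a probability measure on~$\Omega$.
It belongs to a Markov process that alternates between two moves:
\begin{enumerate}
\item A particle follows the Brownian motion generated by~$\Delta$
until it reaches~$\partial\Omega$.
\item It is then placed at a random point of~$\Omega$ with law~$\mu$.
\end{enumerate}
The process goes back to Grigorescu and Kang~\cite{GK}
and to Ben-Ari and Pinsky~\cite{BP}.
On an interval one may also use a different jump law at each end point,
and the spectrum is real whatever the two laws are~\cite{LLR}.

The corresponding operator~$H_\mu$ in $L^2(\Omega)$ is not self-adjoint,
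so the convergence of eigenfunction expansions has to be examined.
Kolb and Krej\v{c}i\v{r}\'ik~\cite{KK} did so for a point mass in an interval.
They proved that the root functions (eigenfunctions and generalised
eigenfunctions) are complete, while the eigenfunctions are never a conditional
basis. They asked about expansions in root functions, about other jump laws and
about the effect of a drift.
Multiplicities were later studied by Yan and Shi~\cite{YS}.
For $n\geq2$, Krej\v{c}i\v{r}\'ik, Lotoreichik, Pankrashkin and
Tu\v{s}ek~\cite{KLPT} proved completeness when $\mu$ has a square-integrable density.
As in~\cite{KK}, a \emph{conditional basis} means a Schauder basis,
which may or may not be a Riesz basis.

In all these models the resolvent differs from the Dirichlet one by an operator
of rank one or two. We therefore consider any closed, densely defined
operator~$H$ with compact resolvent such that
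\begin{equation}\label{finite}
  \rank\big[(H-z)^{-1}-(A-z)^{-1}\big]\leq d<\infty
\end{equation}
for some self-adjoint~$A$ and some non-real $z\notin\sigma(H)$.
Besides diffusions with jumps, this class contains symmetric ordinary
differential expressions of any order with local or non-local boundary
conditions, non-self-adjoint compact graphs and complex point interactions in
bounded domains, whenever the resolvent set is not empty.
Our question is which of these operators admit eigenfunction expansions.

A natural test is the \emph{triviality of the pseudospectrum}~\cite{KSTV},
also called linear resolvent growth:
\begin{equation}\label{LRG}
  \|(H-z)^{-1}\|\leq\frac{M}{\dist(z,\sigma(H))}
  \qquad\mbox{for all } z\notin\sigma(H)\,.
\end{equation}
It holds whenever the eigenvectors form a Riesz basis.
Benamara and Nikolski~\cite{BN} proved that it implies similarity to a normal
operator for contractions with finite defect indices whose spectrum does not
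fill the disc. Nikolski and Treil~\cite{NT} showed that this implication fails
for rank-one perturbations of unitary operators.
A conditional basis, on the other hand, is known to give a resolvent bound with a
polynomial loss, under assumptions on the eigenvalues
(see~\cite{Davies} and \cite[Sec.~6]{KSTV}).
The classical positive results on bases require a perturbation that is
subordinate to~$A$ together with large gaps in the spectrum
of~$A$~\cite{Markus,Shkalikov}.
Under~\eqref{finite} alone even completeness can fail~\cite{BY}.

We proceed as follows.
Section~\ref{Sec.setting} collects elementary consequences of~\eqref{finite}.
Section~\ref{Sec.square} contains our main tool, a square-function estimate
(Proposition~\ref{Prop.square}).
In Section~\ref{Sec.proj} we use it to bound spectral projections without any
gap in the spectrum.
In Section~\ref{Sec.basis} we identify the basis property that
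corresponds exactly to~\eqref{LRG}.

\begin{Theorem}\label{Thm.main}
Let $H$ be a closed, densely defined operator with compact resolvent
satisfying~\eqref{finite}. The following statements are equivalent.
\begin{enumerate}
\item Some sequence of eigenvectors of~$H$ is a conditional basis.
\item The estimate~\eqref{LRG} holds with some~$M$.
\item If the eigenspaces are listed by non-decreasing modulus of the eigenvalue
and an orthonormal basis is chosen in each, the resulting sequence is a
conditional basis.
\end{enumerate}
The basis constant in~3 is bounded in terms of~$M$ and~$d$ only.
\end{Theorem}

The spectrum need not be real. The word ``conditional'' cannot be replaced by
``Riesz'', and finite rank cannot be replaced by trace class
(Remarks~\ref{Rem.Riesz} and~\ref{Rem.trace}).

Much less is needed if terms may be grouped, and Jordan blocks are then allowed.
We say that the root vectors form a \emph{basis with parentheses} if the Riesz
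projections of some increasing sequence of finite sets of eigenvalues converge
strongly to the identity.
Let $P(r)$ be the Riesz projection for the eigenvalues with $|\lambda|<r$.

\begin{Theorem}\label{Thm.paren}
Let $H$ be as in Theorem~\ref{Thm.main}. Suppose that
\begin{equation}\label{axis}
  \|(H-is_j)^{-1}\|\leq M/s_j\,,\qquad \|(H+is_j)^{-1}\|\leq M/s_j
\end{equation}
for positive numbers $s_1,s_2,\dots$ with $s_{j+1}\geq2s_j$.
\begin{enumerate}
\item There are $r_j\in(s_j,2s_j)$ such that $P(r_j)\to I$ strongly.
\item Assume also that $s_{j+1}/s_j$ is bounded, and put $Q_0:=P(r_1)$ and
$Q_j:=P(r_{j+1})-P(r_j)$. Then $f=\sum_jQ_jf$ converges unconditionally for
every~$f$, and
\begin{equation}\label{Riesz}
  C^{-1}\|f\|^2\leq\sum_{j=0}^\infty\|Q_jf\|^2\leq C\|f\|^2
\end{equation}
with $C$ independent of~$f$.
\end{enumerate}
\end{Theorem}

Resolvent bounds along rays are the usual hypothesis of completeness theorems,
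including the one used in~\cite{KK}.
Under~\eqref{finite}, two rays of minimal growth give convergence of the expansions.

In Section~\ref{Sec.diffusion} we return to~\eqref{problem}.
Let $p_t$ be the Dirichlet heat kernel of~$\Omega$ and let
$$
  g_s(x):=\int_0^\infty e^{-st}\int_\Omega p_t(x,x')\,\mu(dx')\,dt\,,\qquad s>0\,.
$$
To define $H_\mu$ in $L^2(\Omega)$ we assume $g_1\in L^2(\Omega)$,
which is automatic for $n\leq3$.

\begin{Theorem}\label{Thm.diffusion}
The root functions of~$H_\mu$ form a basis with parentheses if, and only if,
\begin{equation}\label{criterion}
  \liminf_{s\to\infty}\,s^{3/2}\|g_s\|^2<\infty\,.
\end{equation}
Moreover:
\begin{enumerate}
\item If $(\mu\otimes\mu)\{|x-x'|\leq\eps\}=O(\eps^{n-1})$ as $\eps\to0$,
then both conclusions of Theorem~\ref{Thm.paren} hold,
with one radius~$r_j$ in every sufficiently large dyadic interval.
\item If $\mu$ charges a compact subset of~$\Omega$ of upper box dimension less
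than $n-1$, then there is no basis with parentheses, and no sequence of
eigenfunctions is a conditional basis.
\end{enumerate}
\end{Theorem}

The first case covers all square-integrable densities and the surface measures of
smooth compact hypersurfaces. The second shows that, for the restart at a single
point in dimension two or three, no grouping of the eigenvalues makes all
expansions converge.
For $n=1$ every~$\mu$ falls under the first case; there the existence of a Riesz
basis with parentheses is classical~\cite{Shkalikov82}.

Section~\ref{Sec.end} lists questions that we leave open.

\section{The framework and its elementary properties}\label{Sec.setting}

Let $\Hil$ be an infinite-dimensional complex Hilbert space, with inner product
$(\cdot,\cdot)$ linear in the second entry.
The operators $H$ and~$A$ are as in~\eqref{finite}, with $d\geq1$.
We write $R(z):=(H-z)^{-1}$ and $R^0(z):=(A-z)^{-1}$, and $P_\lambda$ is the
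Riesz projection of an eigenvalue~$\lambda$ of~$H$.
The letters $C$ and~$c$ denote positive constants that may change from line to line.

\begin{itemize}
\item
The two operators have a large \textbf{common part}. Put
$\Dom_0:=\{\psi\in\Dom(H)\cap\Dom(A)\mid H\psi=A\psi\}$.
The kernel of $R(z)-R^0(z)$ is $(H-z)\Dom_0$.
Hence the rank in~\eqref{finite} equals the codimension of~$\Dom_0$ in~$\Dom(H)$
and does not depend on~$z$.

\item
At a real point $x\notin\sigma(H)$ the resolvent has an
\textbf{imaginary part of finite rank}:
\begin{equation}\label{imaginary}
  \rank\,[R(x)-R(x)^*]\leq2d\,.
\end{equation}
Indeed, $\Hil_0:=(H-x)\Dom_0$ has codimension at most~$d$, and the symmetry
of~$A$ gives $(g,R(x)f)=(R(x)g,f)$ for $f,g\in\Hil_0$.
So $R(x)-R(x)^*$ maps $\Hil_0$ into~$\Hil_0^\perp$.

\item
A \textbf{M\"obius transform} turns circles into the imaginary axis.
For $r>0$ with $\pm r\notin\sigma(H)$, let
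$$
  w_r(z):=\frac{z-r}{z+r}\,,\qquad B_r:=w_r(H)=I-2rR(-r)\,.
$$
The operator~$B_r$ is bounded and boundedly invertible,
and $\rank(B_r-B_r^*)\leq2d$.
Its spectrum consists of~$1$ and the eigenvalues $w_r(\lambda)$,
whose Riesz projections are the~$P_\lambda$.
The disc $|z|<r$ corresponds to the half-plane $\Re w<0$, and
\begin{equation}\label{Mobius}
  (B_r-w)^{-1}=\frac{1}{1-w}+\frac{(z+r)^2}{2r}\,R(z)\,,\qquad w=w_r(z)\,.
\end{equation}

\item
We use a classical form of the \textbf{maximum principle}.
Let $F$ be an operator-valued function holomorphic near the disc
$|z-x|\leq r$, where $x\in\Real$.
On the boundary circle, $|(z-x)^2-r^2|=2r|\Im z|$.
Applying the maximum principle to $[(z-x)^2-r^2]F(z)$, we obtain
\begin{equation}\label{max}
  \|F(z)\|\leq\frac{M}{|\Im z|}\ \mbox{ for } |z-x|=r
  \qquad\Longrightarrow\qquad
  \|F(z)\|\leq\frac{3M}{r}\ \mbox{ for } |z-x|\leq\frac r2\,.
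\end{equation}
\end{itemize}

\section{The square-function estimate}\label{Sec.square}

For a bounded operator~$B$ on a Hilbert space and $t>0$, define the seminorm
$$
  K(t,f):=\inf\big\{\|tBu\|+\|v\|\ \big|\ f=u+tBv\big\}\,,
$$
and let $K_*$ be the same quantity for~$B^*$.
It is continuous in~$t$, because $K(t',f)\leq\max\{t/t',t'/t\}\,K(t,f)$.
For self-adjoint~$B$ it measures the part of~$f$ on which $|B|$ is comparable to~$1/t$.
The link between such interpolation functionals and square functions is known
from the work of Auscher, McIntosh and Nahmod~\cite{AMN}.

\begin{Proposition}\label{Prop.square}
Let $B$ be bounded with $\rank(B-B^*)\leq2d$, and let $J\subset(0,\infty)$ be an interval.
Suppose that for every $t\in J$ there is $\omega\in\Com$ with
\begin{equation}\label{good}
  M^{-1}\leq|\omega|\leq M\,,\qquad\|(I+\omega tB)^{-1}\|\leq M\,.
\end{equation}
Then, for all~$f$ and with $C$ depending only on~$M$ and~$d$,
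$$
  \int_J\big[K(t,f)^2+K_*(t,f)^2\big]\,\frac{dt}{t}\leq C\|f\|^2\,.
$$
\end{Proposition}

\begin{proof}
The hypotheses also hold for~$B^*$, so it is enough to treat~$K$.
All constants depend only on~$M$ and~$d$.
We introduce the self-adjoint operators, all depending on~$t$,
\begin{gather*}
  E:=(I+t^2B^*B)^{-1},\qquad F:=(I+t^2BB^*)^{-1},\\
  T:=E+F-I\,,\qquad Y:=E-F\,,\qquad D:=2(E-E^2)+2(F-F^2)\geq0\,.
\end{gather*}
Direct computation gives
\begin{equation}\label{identities}
  T^2+Y^2+D=I\,,\qquad t\,\frac{dT}{dt}=-D\,.
\end{equation}
In particular, $\|T\|\leq1$ and $\|D\|\leq1$.
Since $Y=t^2E(BB^*-B^*B)F$ and $BB^*-B^*B$ is the commutator of~$B$ with
$B^*-B$, we have $\rank Y\leq m:=4d$.

\smallskip\noindent
\emph{Step 1. Two bounds for $K$.}
Given~$g$, put $u:=Eg$ and $v:=tB^*Fg$. Then
\begin{equation}\label{uv}
  Tg=u-tBv\,,\qquad\|tBu\|^2+\|v\|^2=\tfrac12\|D^{1/2}g\|^2\,.
\end{equation}
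For $t\in J$, let $S:=(I+\omega tB)^{-1}$.
By~\eqref{good}, both $S$ and $tBS=(I-S)/\omega$ have norm at most~$C$.
From~\eqref{uv} and from $g=Sg+tB(\omega Sg)$ we obtain
\begin{equation}\label{Kbounds}
  K(t,Tg)\leq\|D^{1/2}g\|\,,\qquad K(t,g)\leq C\|g\|\,.
\end{equation}

\smallskip\noindent
\emph{Step 2. The operator $X:=I-Y^2=T^2+D$ is uniformly positive.}
In the notation of Step~1,
$$
  Eg=Su+\omega S\,tBu=STg+tBS\,v+\omega S\,tBu\,.
$$
Hence $\|Eg\|\leq C(\|Tg\|+\|D^{1/2}g\|)$.
Replacing $B$ by~$B^*$ exchanges $E$ and~$F$ and leaves $T$ and~$D$ unchanged,
so $\|Fg\|$ obeys the same bound.
As $g=Eg+Fg-Tg$, we conclude that $cI\leq X\leq I$.

\smallskip\noindent
\emph{Step 3. An approximate algebraic equation for $T$.}
Because $\rank Y\leq m$, the spectrum of~$X$ has at most $m+1$ points.
Thus $p(X)=0$ for a monic polynomial~$p$ of degree $m+1$ with all its roots in $[c,1]$.
The polynomial depends on~$t$, but its coefficients are bounded by~$C$ and
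$|p(0)|\geq c^{m+1}$. The telescoping identity
$X^j-T^{2j}=\sum_{l<j}X^{j-1-l}DT^{2l}$ yields
\begin{equation}\label{algebraic}
  \|p(T^2)g\|=\big\|[p(X)-p(T^2)]g\big\|\leq C\sum_{l=0}^m\|D^{1/2}T^{2l}g\|\,.
\end{equation}
This has two consequences. Put $N:=2m+1$.
First, $p(0)f=p(T^2)f-Tq(T)f$, where $q$ is a polynomial of degree~$N$ with
bounded coefficients. By~\eqref{Kbounds} and~\eqref{algebraic},
\begin{equation}\label{Kmoments}
  K(t,f)\leq C\sum_{l=0}^N\|D^{1/2}T^lf\|\,.
\end{equation}
Second, we take $g=T^kf$ in~\eqref{algebraic} and use that $p$ is monic:
\begin{equation}\label{reduction}
  \|D^{1/2}T^{N+1+k}f\|\leq C\sum_{l=0}^m\|D^{1/2}T^{2l+k}f\|\,,\qquad k\geq0\,.
\end{equation}

\smallskip\noindent
\emph{Step 4. Integration.}
Let $\|f\|=1$, fix a compact interval $[a,b]\subset J$, and define the finite numbers
$$
  \alpha_l:=\left(\int_a^b\|D^{1/2}T^lf\|^2\,\frac{dt}{t}\right)^{1/2},
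  \qquad \alpha:=1+\max_{0\leq l\leq N}\alpha_l\,.
$$
Repeated use of~\eqref{reduction} shows that $\alpha_l\leq C\alpha$ for all $l\leq2N$.
By~\eqref{identities},
$$
  -t\,\frac{d}{dt}(f,T^{2l+1}f)=\sum_{j=0}^{2l}(D^{1/2}T^jf,D^{1/2}T^{2l-j}f)\,.
$$
We integrate over $[a,b]$ against $dt/t$.
The left-hand side contributes at most~$2$, and the term $j=l$ contributes~$\alpha_l^2$.
The Schwarz inequality applied to the other terms gives
$$
  \alpha_l^2\leq2+2\sum_{j<l}\alpha_j\alpha_{2l-j}\leq2+C\alpha\sum_{j<l}\alpha_j\,,
  \qquad 0\leq l\leq N\,.
$$
By induction on~$l$, we get $\alpha_l\leq C\alpha^{1-2^{-l}}$.
Therefore $\alpha\leq C\alpha^{1-2^{-N}}$, that is, $\alpha\leq C$.
The bound is independent of $[a,b]$, and~\eqref{Kmoments} finishes the proof.
\end{proof}

\begin{Remark}
The first identity in~\eqref{identities} extends the familiar relation
$T^2+Y^2=I$ for two projections \cite[Sec.~I.4.6]{Kato}.
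The idea of combining a monotone family with an algebraic relation of bounded
degree was suggested by Culiuc and Treil's proof of the matrix Carleson
embedding theorem~\cite{CT}.
\end{Remark}

\begin{Remark}
Suppose that $0\notin\sigma(H)$ and $\|R(-t)\|\leq M/t$ for all $t>0$.
With $B=H^{-1}$ we have $\|tH(t+H)^{-2}f\|\leq CK(t,f)$, and likewise for the adjoint.
So $H$ and~$H^*$ satisfy McIntosh's quadratic estimates, and $H$ has a bounded
$H^\infty$ functional calculus~\cite{McIntosh}. Compactness of the resolvent
plays no role here. For relatively bounded rank-one perturbations, stability of
this calculus is due to Arendt and Batty~\cite{AB}.
\end{Remark}

\section{Spectral projections}\label{Sec.proj}

If $\|R(z)\|\leq M/|\Im z|$ on a contour crossing the real axis, then inserting
this bound in the Cauchy integral for the Riesz projection gives a divergent
integral. We show that the projection is nevertheless bounded in terms of~$M$
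and~$d$, and then that such contours exist.
Throughout the section, constants depend only on~$M$ and~$d$.

\subsection{A bound without a spectral gap}

\begin{Proposition}\label{Prop.line}
Let $B$ be bounded, with $\rank(B-B^*)\leq2d$ and $\sigma(B)\cap i\Real=\varnothing$.
If $\|(B-is)^{-1}\|\leq M/|s|$ for all real $s\neq0$, then the Riesz
projection~$P_-$ of~$B$ for the left half-plane satisfies $\|P_-\|\leq C$.
\end{Proposition}

\begin{proof}
We follow the standard passage from square functions to projections~\cite{McIntosh}.
Since $\|(I\pm itB)^{-1}\|\leq M$, Proposition~\ref{Prop.square} applies with
$J=(0,\infty)$. The operators $\Phi_t:=(I+t^2B^2)^{-1}$ and $\Psi_t:=tB\Phi_t$
have norm at most~$M$. From
$\Psi_t(u+tBv)=\Phi_t\,tBu+(I-\Phi_t)v$ we get $\|\Psi_tf\|\leq CK(t,f)$,
and in the same way $\|\Psi_t^*g\|\leq CK_*(t,g)$. Now
$$
  \int_0^\infty\left(\frac{tw}{1+t^2w^2}\right)^3\frac{dt}{t}
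  =\frac{\pi}{16}\operatorname{sgn}\Re w\,,
$$
locally uniformly in $w\in\Com\setminus i\Real$.
The holomorphic functional calculus therefore gives
$$
  \frac{\pi}{16}\,\big|(g,(I-2P_-)f)\big|
  =\left|\int_0^\infty(\Psi_t^*g,\Psi_t\Psi_tf)\,\frac{dt}{t}\right|
  \leq C\int_0^\infty K_*(t,g)K(t,f)\,\frac{dt}{t}\leq C\|g\|\|f\|\,.
$$
This bounds $I-2P_-$, and hence~$P_-$.
\end{proof}

\begin{Corollary}\label{Cor.circle}
Suppose that the circle $|z|=r$ contains no eigenvalue of~$H$ and that
$|\Im z|\,\|R(z)\|\leq M$ on it. Then
\begin{equation}\label{three}
  \|P(r)\|\leq C\,,\qquad\|HP(r)\|\leq Cr\,,\qquad
  \|R(z)(I-P(r))\|\leq\frac Cr\quad\mbox{for } |z|\leq\frac r2\,,\ z\notin\sigma(H)\,.
\end{equation}
\end{Corollary}

\begin{proof}
Every $w\in i\Real$ equals $w_r(z)$ for some~$z$ on the circle. By~\eqref{Mobius},
$$
  \|w(B_r-w)^{-1}\|=\left\|\frac{z-r}{2r}+\frac{z^2-r^2}{2r}R(z)\right\|\leq1+M\,.
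$$
Proposition~\ref{Prop.line} gives the first bound.
For $|z|\geq r$ we have $R(z)P(r)=-\sum_{k\geq0}z^{-k-1}H^kP(r)$, whence
$$
  HP(r)=-\frac{1}{2\pi i}\oint_{|z|=r}\Big(z-\frac{r^2}{z}\Big)R(z)P(r)\,dz\,.
$$
As $|z-r^2/z|=2|\Im z|$ on the circle, the second bound follows.
The third is~\eqref{max} for $R(z)(I-P(r))$, which extends holomorphically to the disc.
\end{proof}

\subsection{Choice of the circle}

\begin{Proposition}\label{Prop.choice}
If $s>0$ and $\|R(\pm is)\|\leq M/s$, then there is $r\in(s,2s)$ such that the
circle $|z|=r$ contains no eigenvalue of~$H$ and $|\Im z|\,\|R(z)\|\leq C$ on it.
\end{Proposition}

\begin{proof}
Dividing $H$ and~$A$ by~$s$, we may assume $s=1$.
We work in the upper half-plane~$\Com_+$ and write $y:=\Im z$.

\smallskip\noindent
\emph{Step 1. A superharmonic majorant.}
Write $R(i)-R^0(i)=ab^*$, where $a,b:\Com^d\to\Hil$ have norm at most
$\sqrt{M+1}$ and columns $a_k,b_k$. Put
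$$
  W(z):=(A-i)R^0(z)=[I-(z-i)R^0(i)]^{-1},\qquad
  Z(z):=I_{\Com^d}-(z-i)\,b^*W(z)a\,.
$$
If $\det Z(z)\neq0$, then inversion of $I-(z-i)R(i)=W(z)^{-1}-(z-i)ab^*$ shows
that $z\notin\sigma(H)$ and
\begin{equation}\label{Krein}
  R(z)=R^0(z)+W(z)\,a\,Z(z)^{-1}b^*\,W(z)\,.
\end{equation}
Let $L(z):=(I+zA)R^0(z)$ and let $V$ be the unitary operator $(A-i)(A+i)^{-1}$.
By the spectral theorem,
$$
  \Im L(z)=y\,W(z)^*W(z)=y\,W(z)W(z)^*,\qquad(z-i)W(z)=(L(z)-i)V\,.
$$
The holomorphic function $\ell_e(z):=(e,L(z)e)$ thus has non-negative imaginary
part, and $\ell_e(i)=i\|e\|^2$.
Let $e$ run through the vectors $a_k$, $b_k$ and $b_k+i^\nu Va_l$, where
$1\leq k,l\leq d$ and $0\leq\nu\leq3$, and put $\Lambda:=1+\sum_e|\ell_e|$.
Then $y\,\|Wa\|\,\|W^*b\|\leq\Lambda$, and polarisation gives $\|Z\|\leq C\Lambda$.
Using $\|Z^{-1}\|\leq\|Z\|^{d-1}/|\det Z|$ in~\eqref{Krein}, we find a
constant~$C_0$ such that
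$$
  |\det Z|\leq C_0\Lambda^d\,,\qquad y\,\|R(z)\|\leq\frac{C_0\Lambda^d}{|\det Z|}\,.
$$
Moreover,
$\log\Lambda\leq\sum_e|\ell_e|^{1/2}\leq h:=\sqrt2\,\sum_e\Re\sqrt{-i\ell_e}$,
and $h$ is harmonic. Consequently,
$$
  v:=\log C_0+d\,h-\log|\det Z|
$$
is a non-negative superharmonic function in~$\Com_+$ with $y\,\|R(z)\|\leq e^{v(z)}$.
Since $\det Z(i)=1$, we have $v(i)\leq C$.

\smallskip\noindent
\emph{Step 2. The majorant is bounded on most semicircles.}
This is Hall's lemma (see \cite[Ch.~12]{Duren}), whose argument we recall.
For $\beta>0$, let $O$ be the set of $r\in(1,2)$ such that $v(z)>\beta$ for some
$z\in\Com_+$ with $|z|=r$. The set $\{v>\beta\}$ is open.
It therefore contains a finite union~$\Gamma$ of closed radial segments whose
images under $z\mapsto|z|$ are disjoint, lie in $(1,2)$ and have total length at
least $|O|/2$. With $\eta:=\Im\zeta$, consider the Green potential
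$$
  U(z):=\int_\Gamma\frac{G(z,\zeta)}{\eta}\,|d\zeta|\,,\qquad
  G(z,\zeta):=\frac12\log\left(1+\frac{4y\eta}{|z-\zeta|^2}\right).
$$
Put $\varrho:=|\zeta|-|z|$, so that $|z-\zeta|\geq\max\{|\varrho|,|y-\eta|\}$.
The integrand is at most $16y/(\varrho^2+y^2)$ if $\eta\leq y/2$,
and at most $y^{-1}\log(1+2y^2/\varrho^2)$ if $\eta\geq y/2$.
Integration in~$\varrho$ gives $U\leq C_1$ with an absolute constant.
Also $G(i,\zeta)\geq c\eta$ on~$\Gamma$, so $U(i)\geq c|O|$.
The function~$U$ is harmonic off~$\Gamma$ and tends to zero at the real axis and
at infinity. The minimum principle yields $v\geq\beta U/C_1$, and hence
$|O|\leq Cv(i)/\beta$.

Choose $\beta$, depending only on~$M$ and~$d$, so that $|O|\leq1/4$.
The same argument for $-H$ and~$-A$ handles the lower half-plane.
Any $r\in(1,2)$ that avoids the two exceptional sets and is not the modulus of
an eigenvalue has the required properties.
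\end{proof}

\section{Basis properties}\label{Sec.basis}

\subsection{Basis with parentheses}

\begin{proof}[Proof of Theorem~\ref{Thm.paren}]
Proposition~\ref{Prop.choice} provides $r_j\in(s_j,2s_j)$ for
which~\eqref{three} holds uniformly in~$j$.
Fix a real $x_0\notin\sigma(H)$ and put $B:=R(x_0)$.
The third bound in~\eqref{three} gives $\|(I-P(r_j))B\|\to0$.
The range of~$B$ is dense and the $P(r_j)$ are uniformly bounded,
so $P(r_j)\to I$ strongly.

Now let $s_{j+1}/s_j$ be bounded, and choose $j_0$ with $s_{j_0}\geq2|x_0|$.
For $j\geq j_0$ and $t\in[s_j,s_{j+1}]$, put $\omega:=-(is_j-x_0)/t$.
Then $|\omega|$ is bounded above and below, and
$$
  (I+\omega tB)^{-1}=I+(is_j-x_0)R(is_j)
$$
is uniformly bounded. In view of~\eqref{imaginary},
Proposition~\ref{Prop.square} applies with $J=[s_{j_0},\infty)$.

Let $G_j:=(H-x_0)Q_j$. Then $G_jB=BG_j=Q_j$, and~\eqref{three} gives
$\|G_j\|\leq Cs_j$ and $\|BQ_j\|\leq C/s_j$ for $j\geq j_0$.
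If $f=u+tBv$, then $Q_jf=t^{-1}G_j(tBu)+tBQ_jv$.
The same computation applies to the adjoints, so
$$
  \|Q_jf\|\leq CK(t,f)\,,\qquad\|Q_j^*f\|\leq CK_*(t,f)
  \qquad\mbox{for } t\in(s_j,2s_j)\,.
$$
These intervals are disjoint. Integrating the squares against $dt/t$ and adding
the finitely many terms with $j<j_0$, we obtain
$$
  \sum_j\big(\|Q_jf\|^2+\|Q_j^*f\|^2\big)\leq C\|f\|^2\,.
$$
Since $(g,Q_jf)=(Q_j^*g,Q_jf)$, it follows that
$\|\sum_{j\in\Sigma}Q_jf\|^2\leq C\sum_{j\in\Sigma}\|Q_jf\|^2$
for every finite set~$\Sigma$.
This gives unconditional convergence and the lower bound in~\eqref{Riesz}.
\end{proof}

\begin{Remark}
Both half-axes are needed in~\eqref{axis}.
The operator $-i\,d/dx$ in $L^2((0,1))$ with $\psi(0)=0$ satisfies~\eqref{finite}
with $d=1$ and $\|R(is)\|\leq1/s$ for all $s>0$, but its spectrum is empty.
\end{Remark}

\subsection{A conditional basis forces a trivial pseudospectrum}\label{Sec.necessity}

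\begin{proof}[Proof of Theorem~\ref{Thm.main}, $1\Rightarrow2$]
Take a conditional basis of eigenvectors, in any order.
For a finite or infinite interval~$J$ of indices, let $S_J$ be the corresponding
coordinate projection. These projections commute with the resolvent, and
$\kappa:=\sup_J\|S_J\|$ is finite. Fix a non-real $z\notin\sigma(H)$ and put
$$
  R:=R(z)\,,\qquad\delta:=\dist(z,\sigma(H))\,,\qquad
  \theta:=\frac{(d+1)\kappa^2}{|\Im z|}\,.
$$
Let $J_1$ be the shortest initial interval with $\|RS_{J_1}\|>\theta$.
Let $J_2$ be the shortest interval with this property that begins right
after~$J_1$, and continue for as long as such finite intervals exist.
For a single index~$l$ we have $\|RS_{\{l\}}\|\leq\kappa/\delta$.
By minimality, $\|RS_{J_k}\|\leq\theta+\kappa/\delta$.

We claim that at most $d$ intervals are produced.
Otherwise there are unit vectors $f_k$ in the range of~$S_{J_k}$,
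$k=1,\dots,d+1$, with $\|Rf_k\|>\theta/\kappa$.
By~\eqref{finite}, some combination $f=\sum_kc_kf_k$ with $\max_k|c_k|=1$
satisfies $Rf=R^0(z)f$. For an index with $|c_k|=1$ we get
$$
  \frac\theta\kappa<\|Rf_k\|=\|S_{J_k}Rf\|\leq\kappa\,\|R^0(z)f\|
  \leq\frac{\kappa(d+1)}{|\Im z|}=\frac\theta\kappa\,,
$$
which is absurd.

If $J_\infty$ is the remaining tail, then $\|RS_{J_\infty}\|\leq\theta$,
because this holds for all its finite initial parts and the expansions converge.
Adding the pieces, we find
\begin{equation}\label{weak}
  \|R(z)\|\leq C\left(\frac{1}{|\Im z|}+\frac{1}{\dist(z,\sigma(H))}\right).
\end{equation}
This is~\eqref{LRG} at points with $|\Im z|\geq\delta/8$.
At any other $z\notin\sigma(H)$, real or not, consider the disc of
radius~$\delta/2$ about $\Re z$.
Its distance from $\sigma(H)$ is at least $3\delta/8$, so~\eqref{weak} gives
$\|R(\zeta)\|\leq C/|\Im\zeta|$ on its boundary.
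Now~\eqref{max} yields $\|R(z)\|\leq C/\delta$.
\end{proof}

\subsection{A trivial pseudospectrum yields a conditional basis}

In this subsection we assume~\eqref{LRG}, and constants depend only on~$M$ and~$d$.
Letting $z$ approach an eigenvalue~$\lambda$, we see that the pole of the
resolvent there is simple. Thus
\begin{equation}\label{simple}
  HP_\lambda=\lambda P_\lambda\,,\qquad\|P_\lambda\|\leq M\,.
\end{equation}
If the spectrum is real, Corollary~\ref{Cor.circle} already bounds every~$P(r)$.
To deal with non-real eigenvalues we introduce
$$
  \mathcal{C}:=\{w\neq0\mid|\Re w|\leq|\Im w|\}\,,\qquad
  \mathcal{C}_s:=\{w\in\mathcal{C}\mid s/2\leq|w|\leq2s\}\,.
$$

\begin{Lemma}\label{Lem.count}
Let $X$ be either~$H$ or one of the operators~$B_r$.
For every $s>0$, the set $\mathcal{C}_s$ contains at most~$C$ points of $\sigma(X)$.
\end{Lemma}

\begin{proof}
On a subspace of codimension at most~$2d$ in its domain, $X$ agrees with a
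self-adjoint operator, namely with~$A$ or with $(B_r+B_r^*)/2$.
Put $\eps:=[2(2d+1)M]^{-1}$, and suppose that a disc $|w-z|\leq\eps|\Im z|$ with
$z\notin\Real$ contains $2d+1$ eigenvalues, with unit eigenvectors~$\psi_k$.
Some non-zero $f=\sum_kc_k\psi_k$ lies in that subspace, and
$|c_k|\leq M\|f\|$ by~\eqref{simple}. Then
$$
  |\Im z|\,\|f\|\leq\|(X-z)f\|\leq(2d+1)M\eps\,|\Im z|\,\|f\|=\tfrac12|\Im z|\,\|f\|\,,
$$
which is impossible. By scaling, the number of such discs needed to
cover~$\mathcal{C}_s$ is independent of~$s$.
\end{proof}

\begin{Lemma}\label{Lem.cut}
Suppose that no eigenvalue of~$H$ has modulus~$r$. Then $\|P(r)\|\leq C$.
Moreover, $\|\sum_{\lambda\in\Sigma}P_\lambda\|\leq C$ for every subset~$\Sigma$
of the finite set $\Sigma_r:=\{\lambda\in\sigma(H)\mid w_r(\lambda)\in\mathcal{C}\}$.
\end{Lemma}

\begin{proof}
Write $B:=B_r$. Given $w=w_r(z)\notin\sigma(B)$, let $\lambda$ be an eigenvalue
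of~$H$ nearest to~$z$. The scalar version of~\eqref{Mobius} reads
$$
  \frac{(z+r)^2}{2r(\lambda-z)}=\frac{1}{w_r(\lambda)-w}-\frac{1}{1-w}\,.
$$
Together with \eqref{Mobius}, \eqref{LRG} and $1\in\sigma(B)$, it gives
\begin{equation}\label{LRG.B}
  \|(B-w)^{-1}\|\leq\frac{2M+1}{\dist(w,\sigma(B))}\,.
\end{equation}
The discs $|w\mp is|\leq s/2$ lie in~$\mathcal{C}_s$.
By Lemma~\ref{Lem.count}, there are circles~$\gamma_s^\pm$ centred at~$\pm is$,
with radii in $[s/8,s/4]$, at distance at least~$cs$ from $\sigma(B)$.
By~\eqref{LRG.B},
\begin{equation}\label{small}
  \|(B-w)^{-1}\|\leq C/s\qquad\mbox{for } w\in\gamma_s^\pm\,.
\end{equation}
The circle~$\gamma_s^+$ contains a point~$w$ with $|w|=s$.
Taking $s=1/t$ and $\omega=-s/w$, we see that Proposition~\ref{Prop.square}
applies with $J=(0,\infty)$.

Let $\lambda\in\Sigma_r$ and $w:=w_r(\lambda)$. If $f=u+tBv$, then
$P_\lambda f=(tw)^{-1}P_\lambda\,tBu+tw\,P_\lambda v$.
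Hence $\|P_\lambda f\|\leq2MK(t,f)$ whenever $1\leq t|w|\leq2$.
By Lemma~\ref{Lem.count}, each~$t$ satisfies this condition for at most~$C$
elements of~$\Sigma_r$. Therefore
$$
  \sum_{\lambda\in\Sigma_r}\|P_\lambda f\|^2\leq C\int_0^\infty K(t,f)^2\,\frac{dt}{t}
  \leq C\|f\|^2\,,
$$
and the same holds for the~$P_\lambda^*$.
The identity $(g,P_\lambda f)=(P_\lambda^*g,P_\lambda f)$ proves the second claim.

Put $\Pi:=\sum_{\lambda\in\Sigma_r}P_\lambda$, and let $B'$ be the restriction
of~$B$ to the invariant subspace $\ker\Pi$.
The spectrum of~$B'$ avoids $\mathcal{C}\cup\{0\}$.
By~\eqref{small} and the maximum principle inside~$\gamma_s^\pm$,
we have $\|(B'\mp is)^{-1}\|\leq C/s$.
Furthermore, $B'-B'^*$ is a compression of $B-B^*$, so its rank is at most~$2d$.
Proposition~\ref{Prop.line} bounds the Riesz projection~$P_-'$ of~$B'$ for the
left half-plane. Finally,
$$
  P(r)=P_-'(I-\Pi)+\sum_{\lambda\in\Sigma_r,\ |\lambda|<r}P_\lambda\,,
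$$
and both terms have norm at most~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.main}, $2\Rightarrow3$]
By Lemma~\ref{Lem.count} for $X=H$, there are $s_j\in[4^j,\frac32\,4^j]$ such that
both points $\pm is_j$ are at distance at least~$cs_j$ from $\sigma(H)$.
So Theorem~\ref{Thm.paren} applies and, by~\eqref{simple}, the eigenvectors are complete.

It remains to bound the partial-sum projections of the sequence described in~3.
Suppose that the last vector of a partial sum belongs to the eigenvalue~$\lambda_*$.
If $\lambda_*=0$, the projection has norm at most~$M$. Otherwise it equals
$$
  P(r)+\sum_{\lambda\in\Sigma}P_\lambda+\Pi_*P_{\lambda_*}\,,
$$
where $r<|\lambda_*|$ is any number sufficiently close to~$|\lambda_*|$,
$\Sigma$~is a set of eigenvalues of modulus~$|\lambda_*|$,
and $\Pi_*$ is an orthogonal projection.
As $r\uparrow|\lambda_*|$, the points $w_r(\lambda)$ with non-real
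$\lambda\in\Sigma$ tend to non-zero points of the imaginary axis.
We may therefore assume that $\Sigma\setminus\Real\subset\Sigma_r$.
At most two elements of~$\Sigma$ are real.
Lemma~\ref{Lem.cut} and~\eqref{simple} now bound the projection by $C+3M$.

A complete biorthogonal system with uniformly bounded partial-sum projections is
a conditional basis. This proves~3.
The implication $3\Rightarrow1$ is trivial, so the theorem is established.
\end{proof}

\begin{Remark}\label{Rem.Riesz}
The basis need not be a Riesz basis, even for $d=1$ and real spectrum.
Semenov~\cite{Semenov} recently constructed a conditional basis
$\{e^{i\lambda_kx}\}$ of $L^2((-\pi,\pi))$, with real~$\lambda_k$,
that is not a Riesz basis.
Let $H$ be the closure of $-i\,d/dx$ on its linear span, and let $z\notin\Real$.
The map $-i\,d/dx-z$ from the Sobolev space $W^{1,2}$ to~$L^2$ is onto and has a
one-dimensional kernel. Hence the range of $H-z$ is closed.
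It contains the basis, so it is the whole space.
The coefficient functionals show that $H-z$ is injective.
The difference between $R(z)$ and the periodic resolvent takes values in that
kernel, so~\eqref{finite} holds with $d=1$.
By Theorem~\ref{Thm.main}, $H$~has a trivial pseudospectrum.
Yet it is not similar to a self-adjoint operator, so it has no bounded and
boundedly invertible metric operator (see~\cite[Secs.~5 and~6]{KSTV}).
\end{Remark}

\begin{Remark}\label{Rem.trace}
Theorem~\ref{Thm.main} fails for trace-class perturbations.
Take a Schauder basis of a Hilbert space that is not unconditional.
There are spans~$\Hil_j$ of finite initial segments and coordinate
projections~$\Pi_j$ in~$\Hil_j$ with $\|\Pi_j\|\to\infty$.
In $\bigoplus_j\Hil_j$, put $A:=\bigoplus_jjI$ and $H:=\bigoplus_j(jI+\eps_j\Pi_j)$.
If $\eps_j\in(0,1)$ tends to zero fast enough, then $H-A$ is of trace class.
The operator~$H$ has a conditional basis of eigenvectors, but its Riesz
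projections are unbounded, so~\eqref{LRG} fails.
\end{Remark}

\section{The diffusion operator}\label{Sec.diffusion}

Now let $A$ be the Dirichlet Laplacian in $L^2(\Omega)$.
Since $g_1\in L^2(\Omega)$, the mean $\langle\psi\rangle:=\int\psi\,d\mu$
extends continuously to $\Dom(A)$, where it equals $(g_s,(A+s)\psi)$ for every $s>0$.
Following~\cite{KLPT}, we set
$$
  \Dom(H_\mu):=\{\psi_0+\xi\mid\psi_0\in\Dom(A),\ \langle\psi_0\rangle=0,\ \xi\in\Com\}\,,
  \qquad H_\mu(\psi_0+\xi):=A\psi_0\,.
$$
We need four facts.

\begin{itemize}
\item
The \textbf{domain is dense}. If $f$ is orthogonal to it, then testing on
$C_0^\infty(\Omega)$ shows that $\bar f\,dx$ is a multiple of~$\mu$.
Testing on the constants shows that the multiple is zero.

\item
The \textbf{resolvent} is a rank-one perturbation of~$R^0$.
Let $h_z:=1+zR^0(z)1$, which solves $-\Delta h=zh$ with boundary value~$1$.
Imposing the boundary condition on $R^0(z)f+\xi h_z$ gives the known formula~\cite{KK,KLPT}
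\begin{equation}\label{jump}
  R(z)f=R^0(z)f+\frac{\langle R^0(z)f\rangle}{1-\langle h_z\rangle}\,h_z\,,
  \qquad z\notin\sigma(A)\,,\quad\langle h_z\rangle\neq1\,.
\end{equation}

\item
The \textbf{denominator} is controlled by the exit time~$\tau$ of the Brownian
motion from~$\Omega$. For $\Re z\leq0$ we have $h_z(x)=\mathbb{E}_xe^{z\tau}$.
Hence $0<\langle h_{-s}\rangle<1$ for $s>0$.
The law of~$\tau$ has a density, since $\mathbb{P}_x(\tau>t)=(e^{-tA}1)(x)$ is
smooth in $t>0$. By the Riemann--Lebesgue lemma,
$\langle h_{\pm is}\rangle\to0$ as $s\to\infty$.

\item
The function~$h_{-s}$ is a \textbf{boundary layer}. Let $\rho(x):=\dist(x,\partial\Omega)$.
Before the exit, some coordinate must move by $\rho(x)/\sqrt n$,
so $h_{-s}\leq2n\,e^{-\rho\sqrt{s/n}}$.
If $\rho(x)\leq s^{-1/2}$ and $s$ is large, the exterior ball condition gives
$h_{-s}(x)\geq e^{-1}\mathbb{P}_x(\tau\leq1/s)\geq c$.
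The volume of $\{\rho<\eps\}$ is comparable to~$\eps$ for small~$\eps$.
Consequently, as $s\to\infty$,
\begin{equation}\label{layer}
  c\,s^{-1/4}\leq\|h_{-s}\|\leq C\,s^{-1/4}\,,\qquad
  \frac{h_{-s}}{\|h_{-s}\|}\to0\quad\mbox{weakly}\,.
\end{equation}
\end{itemize}

In particular, $H_\mu$ has compact resolvent and satisfies~\eqref{finite} with $d=1$.

\begin{proof}[Proof of Theorem~\ref{Thm.diffusion}]
\emph{Sufficiency of~\eqref{criterion}.}
The operators $\Xi_\pm:=(A+s)R^0(\pm is)$ have norm at most~$\sqrt2$. Moreover,
$h_{\pm is}=\Xi_\pm h_{-s}$ and $\langle R^0(\pm is)f\rangle=(g_s,\Xi_\pm f)$.
For large~$s$, \eqref{jump} and~\eqref{layer} thus give
\begin{equation}\label{upper}
  s\,\|R(\pm is)\|\leq1+C\,s^{3/4}\|g_s\|\,.
\end{equation}
Under~\eqref{criterion}, the first part of Theorem~\ref{Thm.paren} applies.

\smallskip\noindent
\emph{Necessity of~\eqref{criterion}.}
Let $\Pi_j$ be bounded finite-rank projections that commute with the resolvent
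and converge strongly to~$I$.
They exist if the root functions form a basis with parentheses, and also if some
sequence of eigenfunctions is a conditional basis.
Let $\kappa$ bound the norms of all $\Pi_j$ and $I-\Pi_j$.

Given a large~$s_0$, choose $\Pi=\Pi_j$ with $\|\Pi h_{-s_0}\|>\frac12\|h_{-s_0}\|$.
Since $\Pi$ has finite rank, \eqref{layer} shows that
$\|\Pi h_{-s}\|/\|h_{-s}\|\to0$ as $s\to\infty$.
By continuity there is $s>s_0$ such that $h:=h_{-s}$ satisfies
$\|\Pi h\|=\frac12\|h\|$, and then $\|(I-\Pi)h\|\geq\frac12\|h\|$.
By~\eqref{jump}, $R(-s)=R^0(-s)+h\,(\phi,\cdot)$ with
$\phi:=g_s/(1-\langle h\rangle)$, so $\|\phi\|\geq\|g_s\|$.
The relations $(I-\Pi)R(-s)\Pi=0$ and $\Pi R(-s)(I-\Pi)=0$ imply
$$
  \|(I-\Pi)h\|\,\|\Pi^*\phi\|\leq\frac{\kappa^2}{s}\,,\qquad
  \|\Pi h\|\,\|(I-\Pi^*)\phi\|\leq\frac{\kappa^2}{s}\,.
$$
Hence $\|h\|\,\|g_s\|\leq4\kappa^2/s$, and~\eqref{layer} gives
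$s^{3/4}\|g_s\|\leq C\kappa^2$. As $s_0$ was arbitrary, \eqref{criterion} holds.

\smallskip\noindent
\emph{The two special cases.}
By the semigroup property,
\begin{equation}\label{energy}
  \|g_s\|^2=\int_0^\infty t\,e^{-st}\iint p_t(x,x')\,\mu(dx)\,\mu(dx')\,dt\,.
\end{equation}
In case~1, the bound $p_t(x,x')\leq(4\pi t)^{-n/2}e^{-|x-x'|^2/4t}$ shows that
the double integral is at most $Ct^{-1/2}$.
Then $\|g_s\|^2\leq Cs^{-3/2}$, and~\eqref{upper} gives~\eqref{axis} for all
large powers of~$2$.

In case~2, let $\mathcal{K}$ be the compact set.
It can be split into $o(\eps^{1-n})$ Borel pieces of diameter at most~$\eps$.
By the Schwarz inequality,
$$
  \varphi(\eps):=(\mu\otimes\mu)\{(x,x')\in\mathcal{K}^2\mid|x-x'|\leq\eps\}
  \qquad\mbox{satisfies}\qquad\eps^{1-n}\varphi(\eps)\to\infty
  \quad\mbox{as } \eps\to0\,.
$$
Comparison with the ball of radius $2\sqrt t$ about~$x$ gives
$p_t(x,x')\geq ct^{-n/2}$ for $x\in\mathcal{K}$, $|x-x'|\leq\sqrt t$ and small~$t$.
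Restricting~\eqref{energy} to $1/s\leq t\leq2/s$, we obtain
$s^{3/2}\|g_s\|^2\geq c\,\eps^{1-n}\varphi(\eps)$ with $\eps=s^{-1/2}$.
So~\eqref{criterion} fails, and the necessity part excludes both kinds of basis.
\end{proof}

\begin{Remark}
We saw in Section~\ref{Sec.necessity} that \eqref{weak} is equivalent to~\eqref{LRG}.
Theorem~\ref{Thm.main} and~\eqref{jump} therefore reduce expansions without
parentheses to a scalar inequality. The eigenfunctions of~$H_\mu$ can be arranged
into a conditional basis if, and only if, for some~$C$ and all non-real~$z$,
$$
  \min\big\{|\Im z|,\dist(z,\sigma(H_\mu))\big\}\,\|h_z\|\,\|(A+1)R^0(z)g_1\|
  \leq C\,|1-\langle h_z\rangle|\,.
$$
\end{Remark}

\section{Some open problems}\label{Sec.end}

The following questions are not settled by our method.

\begin{itemize}
\item
How does the best basis constant in Theorem~\ref{Thm.main} grow with the rank~$d$?
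The iteration in Proposition~\ref{Prop.square} gives a bound that is probably far too large.
\item
Is there a resolvent criterion for the root vectors to form a conditional basis
without parentheses when Jordan blocks are present?
\item
Can the situation of Remark~\ref{Rem.Riesz} occur for~\eqref{problem}?
In other words, are there $\Omega$ and~$\mu$ for which the eigenfunctions form a
conditional basis but no Riesz basis?
\item
If $n\geq2$ and the jump law depends on the exit point, the perturbation
generally has infinite rank. What replaces~\eqref{criterion} in that case?
\end{itemize}

\end{document}
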